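\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Riesz transforms on connected sums]{Riesz transforms on non-doubling connected sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B20 (primary), 47F05, 58J05 (secondary).}
\keywords{Riesz transform, connected sums, resolvent, maximum principle, non-doubling spaces}

\begin{abstract}
Let $\M$ be a connected sum of two or more manifolds $\R^{n_i}\times\M_i$, with $\M_i$ closed and $n_i\ge3$. Hassell and Sikora proved that the Riesz transform on $\M$ has weak type $(1,1)$ and is bounded on $L^p$ exactly when $1<p<\min_i n_i$. We give a short proof of this theorem. On each end, the Riesz transform of $\M$ is compared pointwise with that of $\R^{n_i}\times\M_i$, and the difference is controlled by the maximum principle and one explicit superharmonic function. The argument needs no parametrix, no separation of low and high energies, and no heat kernel bound or Sobolev inequality on $\M$.
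\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold with non-negative Laplacian $\Delta$, one derivative of a function $u$ can be measured in $L^p$ either by $\nabla u$ or by $\Delta^{1/2}u$. The two norms agree for $p=2$. Comparing them for other $p$ leads to the question whether the Riesz transform
$$
T=\nabla\Delta^{-1/2}
$$
is bounded on $L^p$, that is, whether $\|Tf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$. For the real line this was settled by M.~Riesz \cite{Ri}, and for manifolds the problem goes back to Strichartz \cite{Str}. Many of the standard answers, such as those of \cite{CD} and \cite{ACDH}, assume the doubling condition
\begin{equation}\label{doub}
\vol B(z,2s)\le C\vol B(z,s)\quad\text{for all $z$ and all $s>0$}.
\end{equation}
A simple way to violate \eqref{doub} is to glue together manifolds with different rates of volume growth, as in the work of Grigor'yan and Saloff-Coste \cite{GS}.

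\begin{definition}
Let $X_1,\dots,X_l$ be complete, connected, non-compact Riemannian manifolds of dimension $N$. A complete connected manifold $\M$ is a \emph{connected sum} $X_1\#\dots\#X_l$ if, outside a compact set, it is isometric to the disjoint union of the $X_i\setminus K_i$, for some compact sets $K_i\subset X_i$.
\end{definition}

Our purpose is to give a simple proof of the following result of Hassell and Sikora \cite[Theorem 1.2]{HS}. The manifolds in it fail \eqref{doub} unless all the $n_i$ are equal.

\begin{theorem}\label{thm:main}
Let $\M=(\R^{n_1}\times\M_1)\#\dots\#(\R^{n_l}\times\M_l)$, where $l\ge2$, each $\M_i$ is a closed connected Riemannian manifold, and $n_*:=\min\{n_1,\dots,n_l\}\ge3$. Then the Riesz transform on $\M$ is of weak type $(1,1)$. For $1\le p\le\infty$, it is bounded on $L^p(\M)$ if and only if $1<p<n_*$.
\end{theorem}

Let us recall the existing proofs. Carron, Coulhon and Hassell \cite{CCH} treated Euclidean ends by constructing a parametrix for the resolvent at low energy, and \cite{HS} extends their method. It uses the heat kernel bounds of \cite{GS} on $\M$, corrects the parametrix by a finite rank operator, and inverts the error with weighted kernel estimates. High energies are handled separately, by means of the wave equation on functions and on $1$-forms.

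The theorem can also be approached by combining three more general results. For $2<p<n_*$ there is the gluing theorem of Carron \cite{Ca07}, which needs $n_*>3$, and its refinement by Devyver \cite{Dev}. These rest on a parametrix for the Poisson semigroup and a Sobolev inequality on $\M$. Unboundedness for $p\ge n_*$ follows from \cite[Theorem C]{Ca17}. The weak type $(1,1)$ bound was recently proved on every complete manifold by Chen, Jiang, Li and Li \cite{CJLL}, through an obstacle problem for $\Delta^{1/2}$ like the one used on $\R^n$ in \cite{OSS}. For related recent work see \cite{He26a,He26b}.

Here all the positive assertions come from a single pointwise inequality. We cut $\M$ into a compact core $\Omega_0$ and ends $\Omega_1,\dots,\Omega_l$. Each piece also lies in a doubling model space, whose Riesz transform $T_i$ is an ordinary Calder\'on--Zygmund operator. If $\phi_i$ is a cutoff equal to $1$ near $\Omega_i$ and $r$ is the radial variable, we show that
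$$
|Tf-T_i(\phi_if)|\le C\,r^{\alpha-n_i}\|f\|_p\quad\text{on }\Omega_i,\qquad 1\le p<n_*,
$$
where $r^{\alpha-n_i}$ belongs to $L^p(\Omega_i)$, or to weak $L^1$ if $p=1$. The reason this is easy is that we cut off the true solution $u=(\Delta+k^2)^{-1}f$, instead of building an approximate one. All derivatives in the error then fall on the resolvent of the model, and the only thing we need to know about $u$ is its $L^1$ norm on a fixed compact set. That is supplied by the maximum principle. Apart from general properties of the resolvent, we quote only the Calder\'on--Zygmund theorem on doubling spaces and heat kernel bounds on closed manifolds.

Several ingredients are borrowed. The resolvent formula for $T$ is the starting point of \cite{CCH,HS}, and Lemma~\ref{lem:model} is a variant of the standard estimates in \cite[Section 2.2]{HS}. Models for the ends and the core, with a compactly supported commutator as error, are used in \cite{Ca07}. Formula \eqref{gri} is the geometric resolvent identity of spectral theory. It appears in \cite[Section 2.4]{HS} for a fixed compactly supported datum, as a step towards the parametrix; we apply it to an arbitrary $f$. Finally, the obstruction for $p\ge n_*$ is the one identified in \cite{CCH}, a bounded harmonic function with different limits along different ends, although we detect it by a weak limit rather than by kernel asymptotics.

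Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim}--\ref{sec:unbdd}. Section~\ref{sec:gen} records two by-products of the proof.

\section{Preliminaries}\label{sec:prelim}

We write $p'$ for the exponent conjugate to $p$. The constants $C,c>0$ may depend on the manifolds, the cutoffs and the exponents, but never on $k$ or $f$.

\subsection{The resolvent on a complete manifold}
For $k>0$ put $R(k)=(\Delta+k^2)^{-1}$. The following facts hold on any complete manifold; see \cite{Str} and \cite[Chapters 5, 8 and 11]{Gr}. The domain of $\Delta$ is $\{u\in L^2:\Delta u\in L^2\}$, and on it $\|\nabla u\|_2=\|\Delta^{1/2}u\|_2$. The operator $R(k)$ is symmetric, preserves positivity, and satisfies
\begin{equation}\label{contr}
\|R(k)\|_{p\to p}\le k^{-2},\qquad 1\le p\le\infty.
\end{equation}
If $0\le\chi\in C_c^\infty$ and $0\le g\in C^2$, then
\begin{equation}\label{maxp}
\chi\le(\Delta+k^2)g\quad\Longrightarrow\quad R(k)\chi\le g.
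\end{equation}
Indeed, $R(k)\chi$ is the limit of the solutions of the Dirichlet problems on an exhaustion by smooth bounded domains, and the classical maximum principle applies to each of these.

Since $\int_0^\infty\lambda(\lambda^2+k^2)^{-1}dk=\pi/2$ for $\lambda>0$, the spectral theorem gives
\begin{equation}\label{riesz}
Tf=\lim_{\epsilon\to0}\frac2\pi\int_\epsilon^{1/\epsilon}\nabla R(k)f\,dk\quad\text{in }L^2.
\end{equation}
On a closed manifold we take this as the definition, so that $T1=0$. In all cases $\|T\|_{2\to2}\le1$, and $T\Delta^{1/2}u=\nabla u$ for $u$ in the domain of $\Delta$. In the same way $\Delta^{1/2}R(k)=\frac2\pi\int_0^\infty\Delta R(s)R(k)\,ds$. By \eqref{contr} and the identity $\Delta R(s)=1-s^2R(s)$, the integrand has norm at most $2\min(k^{-2},s^{-2})$ on $L^p$. This gives the familiar bound
\begin{equation}\label{half}
\|\Delta^{1/2}R(k)\|_{p\to p}\le 3k^{-1},\qquad1\le p\le\infty.
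\end{equation}

\subsection{The model spaces}\label{sec:models}
Let $\M$ be as in Theorem~\ref{thm:main}, let $N=\dim\M$, and put $X_i=\R^{n_i}\times\M_i$ for $1\le i\le l$. After enlarging the compact part and multiplying the metric by a constant, we may assume that $\M$ is the disjoint union of a compact set $K$ and the ends
$$
E_i=\{z=(x,y)\in\R^{n_i}\times\M_i:|x|>1\},
$$
and that the product structure extends slightly beyond $|x|=1$. Set $r=|x|$ on the ends and $r=1$ on $K$.

As a model for the core we take a closed connected manifold $X_0$ containing an isometric copy of $\{r<7\}$, for instance the double of $\{r\le8\}$ with a suitable metric. It is convenient to put $n_0=N$. We write $\Delta_i$, $R_i(k)$ and $T_i$ for the Laplacian, resolvent and Riesz transform of $X_i$, $0\le i\le l$. Balls of radius $s\le\operatorname{diam}X_i$ in $X_i$ have volume comparable to $\min(s^N,s^{n_i})$, so every $X_i$ is doubling.

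On each of the closed manifolds $X_0,\M_1,\dots,\M_l$ fix finitely many smooth vector fields which span every tangent space. We call these fields and the Euclidean coordinate fields \emph{basic}. On each $X_i$, the length $|\nabla u|$ is comparable to the sum of $|Zu|$ over the basic fields $Z$.

\begin{lemma}\label{lem:model}
Let $0\le i\le l$, and let $D$ be a product of $m\in\{1,2\}$ basic fields on $X_i$, each acting in $z$ or in $z'$. Then for $k>0$ and $d=d(z,z')>0$,
\begin{equation}\label{res}
|DR_i(k)(z,z')|\le C\big(d^{2-m-N}+d^{2-m-n_i}\big)e^{-ckd}.
\end{equation}
Moreover, $T_i$ is of weak type $(1,1)$ and is bounded on $L^p(X_i)$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
On a closed connected manifold of dimension $\nu$, the spatial derivatives of order $j\ge0$ of the heat kernel are bounded by $Ct^{-(j+\nu)/2}e^{-cd^2/t}$ for $t\le1$. (This is the Gaussian bound \cite{LY} combined with interior parabolic estimates at scale $\sqrt t$.) For $t\ge1$ the kernel is bounded and its derivatives decay exponentially, by the eigenfunction expansion. Hence
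$$
|De^{-t\Delta_i}(z,z')|\le Ct^{-m/2}\big(t^{-N/2}+t^{-n_i/2}\big)e^{-cd^2/t},\qquad t>0.
$$
For $i=0$ this holds because $m\ge1$. For $i\ge1$ it holds because the heat kernel is that of $\M_i$ times the Euclidean Gaussian. Now \eqref{res} follows from $R_i(k)=\int_0^\infty e^{-k^2t}e^{-t\Delta_i}dt$, since
$$
k^2t+\frac{cd^2}{2t}\ge\sqrt{2c}\,kd\qquad\text{and}\qquad\int_0^\infty t^{-a/2}e^{-cd^2/(2t)}\,dt=C_ad^{2-a}\quad(a>2).
$$

Let $Z$ be a basic field. By \eqref{riesz} and \eqref{res}, the $L^2$-bounded operator $f\mapsto\langle T_if,Z\rangle$ has the kernel $\kappa(z,z')=\frac2\pi\int_0^\infty Z_zR_i(k)(z,z')\,dk$ off the diagonal, and
$$
|\kappa|+d\,|\nabla_z\kappa|+d\,|\nabla_{z'}\kappa|\le C\big(d^{-N}+d^{-n_i}\big)\le\frac C{\vol B(z,d)}.
$$
On a doubling manifold these bounds imply H\"ormander's condition in each variable. By the Calder\'on--Zygmund theorem \cite[Chapter III]{CW}, an $L^2$-bounded operator with such a kernel is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$.
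\end{proof}

\subsection{A key lemma}
The next lemma is the only place where we estimate the resolvent of $\M$ itself beyond the general facts above. Let $A=\{2\le r\le6\}$, and fix a non-negative $\chi\in C_c^\infty(\{r>1\})$ equal to $1$ on $A$. Define $b=r^{2-n_i}$ on $E_i$ and $b=1$ on $K$.

\begin{lemma}\label{lem:key}
For all $k>0$,
\begin{equation}\label{barrier}
0\le R(k)\chi\le Cb.
\end{equation}
For each $p\in[1,n_*)$ there is an $\alpha=\alpha(p)\in[0,1)$, with $\alpha\le2/p'$, such that
\begin{equation}\label{local}
\|R(k)f\|_{L^1(A)}\le Ck^{-\alpha}\|f\|_p,\qquad k>0,\quad f\in C_c^\infty(\M).
\end{equation}
\end{lemma}

\begin{proof}
The function $g=1-(1-b)^3$ is $C^2$ on $\M$, and $0\le g\le3b$. On $K$ we have $\Delta g=0$. On the ends $b$ is harmonic, so there
$$
\Delta g=6(1-b)|\nabla b|^2>0.
$$
Thus $\chi\le C\Delta g\le C(\Delta+k^2)g$, and \eqref{barrier} follows from \eqref{maxp}.

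Choose $q\in[1,p]$ with $p/2<q<n_*/2$: take $q=1$ if $p<2$, and $q$ slightly larger than $p/2$ otherwise. Let $v=R(k)\chi$. The condition $q<n_*/2$ says that $b\in L^{q'}(\M)$, so $\|v\|_{q'}\le C$. Also $\|v\|_1\le Ck^{-2}$ by \eqref{contr}. H\"older's inequality gives
$$
\|v\|_{p'}\le\|v\|_1^{1-q/p}\,\|v\|_{q'}^{q/p}\le Ck^{-\alpha},\qquad\alpha=2(1-q/p),
$$
and this $\alpha$ has the stated properties. Finally, by positivity and symmetry,
\[
\int_A|R(k)f|\le\int_\M\chi\,R(k)|f|=\int_\M v\,|f|\le\|v\|_{p'}\|f\|_p.\qedhere
\]
\end{proof}

\section{Riesz transform localized to the core and the ends}\label{sec:local}

We partition $\M$ into the sets
$$
\Omega_0=\{r\le4\},\qquad\Omega_i=E_i\cap\{r>4\}\quad(1\le i\le l).
$$
Choose smooth functions $\phi_i\colon\M\to[0,1]$ as follows. The function $\phi_0$ equals $1$ on $\{r\le5\}$ and is supported in $\{r\le6\}$. For $i\ge1$, the function $\phi_i$ equals $1$ on $E_i\cap\{r\ge3\}$ and is supported in $E_i\cap\{r\ge2\}$. We regard $\Omega_i$ and $\supp\phi_i$ also as subsets of $X_i$, and extend multiples of $\phi_i$ to $X_i$ by zero. For every $i$ we have $\supp\nabla\phi_i\subset A$, and the distance in $X_i$ satisfies
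\begin{equation}\label{sep}
d(z,z')\ge\max\big(1,r(z)/4\big),\qquad z\in\Omega_i,\quad z'\in\supp\nabla\phi_i.
\end{equation}

\begin{proposition}\label{prop:compare}
Let $1\le p<n_*$, and let $\alpha$ be as in Lemma~\ref{lem:key}. Then for $f\in C_c^\infty(\M)$ and $0\le i\le l$,
\begin{equation}\label{compare}
|Tf-T_i(\phi_if)|\le C\,r^{\alpha-n_i}\|f\|_p\quad\text{almost everywhere on }\Omega_i.
\end{equation}
\end{proposition}

\begin{proof}
The commutator
$$
P=[\Delta,\phi_i]=(\Delta\phi_i)-2\nabla\phi_i\cdot\nabla
$$
is a formally skew-adjoint operator of first order, with coefficients supported in $\supp\nabla\phi_i$. Let $u=R(k)f$, which is smooth and square integrable. On $X_i$ we have $(\Delta_i+k^2)(\phi_iu)=\phi_if+Pu$. Both $\phi_iu$ and the right-hand side lie in $L^2(X_i)$, so
\begin{equation}\label{gri}
\phi_iu=R_i(k)(\phi_if)+R_i(k)Pu.
\end{equation}
Apply a basic field $Z$ at a point $z\in\Omega_i$, near which $\phi_i=1$, and integrate by parts in the last term:
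$$
Zu(z)-ZR_i(k)(\phi_if)(z)=-\int_{\supp\nabla\phi_i}\big(P_{z'}Z_zR_i(k)(z,z')\big)\,u(z')\,dz'.
$$
By \eqref{res}, \eqref{sep} and the inequality $n_i\le N$, the kernel in this integral is at most $Cr(z)^{1-n_i}e^{-ckr(z)}$ in absolute value. We integrate in $k$ and use \eqref{riesz} on both $\M$ and $X_i$. This gives, almost everywhere on $\Omega_i$,
\begin{equation}\label{master}
|Tf-T_i(\phi_if)|\le Cr^{1-n_i}\int_0^\infty e^{-ckr}\,\|R(k)f\|_{L^1(A)}\,dk.
\end{equation}
It remains to insert \eqref{local} and to note that $\int_0^\infty e^{-ckr}k^{-\alpha}dk=Cr^{\alpha-1}$, because $\alpha<1$.
\end{proof}

\begin{proposition}\label{prop:bdd}
The Riesz transform on $\M$ is of weak type $(1,1)$, and is bounded on $L^p(\M)$ for $1<p<n_*$.
\end{proposition}

\begin{proof}
By density it is enough to estimate $Tf$ on each $\Omega_i$ for $f\in C_c^\infty(\M)$. Lemma~\ref{lem:model} takes care of $T_i(\phi_if)$, so only the weight $r^{\alpha-n_i}$ in \eqref{compare} has to be examined. On the compact set $\Omega_0$ it is bounded. Let $i\ge1$. If $p>1$, then $\alpha\le2/p'<n_i/p'$, so $(n_i-\alpha)p>n_i$ and the weight lies in $L^p(\Omega_i)$. If $p=1$, then $\alpha=0$, and $r^{-n_i}$ lies in weak $L^1(\Omega_i)$.
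\end{proof}

\section{Unboundedness for large $p$ and for $p=1$}\label{sec:unbdd}

The two propositions of this section exclude the remaining exponents, and so finish the proof of Theorem~\ref{thm:main}. We number the ends so that $n_1=n_*$.

\begin{proposition}\label{prop:large}
The Riesz transform is not bounded on $L^p(\M)$ for $n_*\le p\le\infty$.
\end{proposition}

\begin{proof}
Fix $\eta\in C_c^\infty(\R^{n_1})$ equal to $1$ on the unit ball. For $0<k<1/4$ put $\psi_k(z)=\phi_1(z)\eta(kx)$, a function in $C_c^\infty(\M)$. As $\eta(kx)=1$ near $\supp\nabla\phi_1$, we have
$$
(\Delta+k^2)\psi_k=\Delta\phi_1+k^2F_k,\qquad F_k(z)=\phi_1(z)\,(\eta+\Delta\eta)(kx).
$$
Set $w_k=R(k)(\Delta\phi_1)$ and $f_k=k^2\Delta^{1/2}R(k)F_k$. Then $\psi_k-w_k=k^2R(k)F_k$, so
$$
Tf_k=\nabla(\psi_k-w_k).
$$
By \eqref{half},
$$
\|f_k\|_q\le3k\|F_k\|_q\le Ck^{1-n_*/q},\qquad1\le q\le\infty.
$$
Let $k\to0$. If $p>n_*$, then $f_k\to0$ in $L^p$. If $p=n_*$, then $f_k$ is bounded in $L^p$ and tends to zero uniformly, hence weakly in $L^p$. In either case, if $T$ were bounded on $L^p$, then $\nabla(\psi_k-w_k)$ would tend to zero in the sense of distributions.

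Now $\psi_k\to\phi_1$ locally uniformly. Since $|\Delta\phi_1|\le C\chi$, estimate \eqref{barrier} gives $|w_k|\le Cb$. Along some sequence $k\to0$, therefore, $w_k$ converges weak-$*$ in $L^\infty$ to a function $w$ with $|w|\le Cb$. We conclude that $\nabla(\phi_1-w)=0$, so $\phi_1-w$ is constant on the connected manifold $\M$. This is impossible, because $\phi_1-w$ tends to $1$ at infinity in $E_1$ and to $0$ at infinity in $E_2$.
\end{proof}

\begin{proposition}\label{prop:one}
The Riesz transform is not bounded on $L^1(\M)$.
\end{proposition}

\begin{proof}
Take $h\in C_c^\infty(\R^{n_1})$ with $\int h=1$, and let $H$ be its Euclidean Riesz transform. Then $H\notin L^1$, since its Fourier transform $i\xi|\xi|^{-1}\hat h(\xi)$ has no limit at the origin. For large $a\in\R^{n_1}$, the function $h_a(x,y)=h(x-a)$ is supported in the set $B_a=\{(x,y):|x-a|<|a|/2\}\subset\Omega_1$, and $T_1(\phi_1h_a)(x,y)=H(x-a)$. Both $\|h_a\|_1$ and $\int_{B_a}r^{-n_1}$ are independent of $a$. So \eqref{compare} with $p=1$ yields
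\[
\|Th_a\|_1\ge\vol(\M_1)\int_{|x|<|a|/2}|H(x)|\,dx-C\longrightarrow\infty\quad\text{as }|a|\to\infty.\qedhere
\]
\end{proof}

\section{A generalisation}\label{sec:gen}

The proof of Proposition~\ref{prop:bdd} makes little use of the product structure, and it does not require the $n_i$ to be integers. The following statement isolates what it needs.

\begin{theorem}\label{thm:gen}
Let $\M=X_1\#\dots\#X_l$ have dimension $N\ge2$. Suppose that for each $i$ there are a point $o_i\in X_i$ and a real number $n_i>2$ such that
\begin{enumerate}
\item[(i)] $\vol B(o_i,s)\le Cs^{n_i}$ for $s\ge1$;
\item[(ii)] $X_i$ has a positive Green function $G_i$, and $G_i(o_i,z)\le Cd(o_i,z)^{2-n_i}$ when $d(o_i,z)\ge1$;
\item[(iii)] for each compact $L\subset X_i$ there are $C,c>0$ such that
$$
|\nabla_zR_i(k)(z,z')|+|\nabla_z\nabla_{z'}R_i(k)(z,z')|\le Cd^{1-n_i}e^{-ckd}
$$
whenever $k>0$, $z'\in L$ and $d=d(z,z')\ge1$.
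\end{enumerate}
If the Riesz transform of every $X_i$ is of weak type $(1,1)$, then so is that of $\M$. The same holds for boundedness on $L^p$, for each fixed $p\in(1,\min_in_i)$.
\end{theorem}

\begin{proof}
On the $i$th end set $r=\max(1,d(o_i,\cdot)-s_0)$ and $b=\min(1,G_i(o_i,\cdot)/\delta)$. Here $s_0$ is so large and $\delta>0$ so small that both functions equal $1$ near $K_i$, and we extend them by $1$ to the rest of $\M$. Define $A$, $\chi$, $\Omega_i$ and $\phi_i$ as before, and obtain $X_0$ by doubling a smooth compact connected domain containing $\{r\le8\}$.

The function $g=1-(1-b)^3$ is again $C^2$, and $\Delta g$ is non-negative and not identically zero. By (i) and (ii), $g\in L^{q'}$ for $1\le q<\min_in_i/2$. Choose a non-zero $\sigma\in C_c^\infty(\M)$ with $0\le\sigma\le\Delta g$, so that $R(k)\sigma\le g$ by \eqref{maxp}. Since $e^{-\Delta}\sigma$ is continuous and strictly positive, $\chi\le Ce^{-\Delta}\sigma$. Hence $R(k)\chi\le Ce^{-\Delta}g$ and $\|R(k)\chi\|_{q'}\le C$, which gives \eqref{local} as before. Section~\ref{sec:local} now applies, with (iii) in place of \eqref{res} for $i\ge1$, and with (i) ensuring that the weights lie in $L^p$ or weak $L^1$.
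\end{proof}

\begin{remark}
In the setting of Theorem~\ref{thm:main}, inequality \eqref{master} also gives the endpoint result of He \cite{He23}, that $T$ is bounded on the Lorentz space $L^{n,1}(\M)$, where $n=n_*$. Let $V=\int_0^\infty R(k)\chi\,dk$. Since $b\in L^{n/(n-2),\infty}$, estimates \eqref{contr} and \eqref{barrier} show that every set $S$ of finite measure satisfies
$$
\int_SV\le C\int_0^\infty\min\big(k^{-2},(\vol S)^{2/n}\big)\,dk=2C(\vol S)^{1/n}.
$$
Thus $V\in L^{n',\infty}$, and the right-hand side of \eqref{master} is at most $Cr^{1-n_i}\int V|f|\le Cr^{1-n_i}\|f\|_{L^{n,1}}$. The weight $r^{1-n_i}$ lies in $L^2\cap L^\infty\subset L^{n,1}$ on $\Omega_i$, and $T_i$ is bounded on $L^{n,1}$ by interpolation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACDH} P.~Auscher, T.~Coulhon, X.T.~Duong and S.~Hofmann,
Riesz transform on manifolds and heat kernel regularity,
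\emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 911--957.

\bibitem{Ca07} G.~Carron,
Riesz transforms on connected sums,
\emph{Ann. Inst. Fourier (Grenoble)} 57 (2007), 2329--2343.

\bibitem{Ca17} G.~Carron,
Riesz transform on manifolds with quadratic curvature decay,
\emph{Rev. Mat. Iberoam.} 33 (2017), 749--788.

\bibitem{CCH} G.~Carron, T.~Coulhon and A.~Hassell,
Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends,
\emph{Duke Math. J.} 133 (2006), 59--93.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li,
The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds,
arXiv:2609.23503.

\bibitem{CW} R.R.~Coifman and G.~Weiss,
\emph{Analyse harmonique non-commutative sur certains espaces homog\`enes},
Lecture Notes in Math. 242, Springer, 1971.

\bibitem{CD} T.~Coulhon and X.T.~Duong,
Riesz transforms for $1\le p\le2$,
\emph{Trans. Amer. Math. Soc.} 351 (1999), 1151--1169.

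\bibitem{Dev} B.~Devyver,
A perturbation result for the Riesz transform,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 14 (2015), 937--964.

\bibitem{Gr} A.~Grigor'yan,
\emph{Heat kernel and analysis on manifolds},
AMS/IP Studies in Advanced Mathematics 47, Amer. Math. Soc., 2009.

\bibitem{GS} A.~Grigor'yan and L.~Saloff-Coste,
Heat kernel on manifolds with ends,
\emph{Ann. Inst. Fourier (Grenoble)} 59 (2009), 1917--1997.

\bibitem{HS} A.~Hassell and A.~Sikora,
Riesz transforms on a class of non-doubling manifolds,
\emph{Comm. Partial Differential Equations} 44 (2019), 1072--1099; arXiv:1805.00132.

\bibitem{He23} D.~He,
Endpoint estimates for Riesz transform and Hardy--Hilbert type inequalities,
arXiv:2302.13739.

\bibitem{He26a} D.~He,
Stability of the Riesz-type inequalities under gluing,
arXiv:2609.21399.

\bibitem{He26b} D.~He,
Riesz transform on complete Riemannian manifolds via harmonic annihilation,
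arXiv:2612.03371.

\bibitem{LY} P.~Li and S.-T.~Yau,
On the parabolic kernel of the Schr\"odinger operator,
\emph{Acta Math.} 156 (1986), 153--201.

\bibitem{OSS} Y.~Ouyang, D.~Spector and C.B.~Stockdale,
A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$,
arXiv:2608.18068.

\bibitem{Ri} M.~Riesz,
Sur les fonctions conjugu\'ees,
\emph{Math. Z.} 27 (1928), 218--244.

\bibitem{Str} R.~Strichartz,
Analysis of the Laplacian on the complete Riemannian manifold,
\emph{J. Funct. Anal.} 52 (1983), 48--79.

\end{thebibliography}

\end{document}
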